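\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\gca}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\langle\cdot,\cdot\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spa}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Existence and non-existence by a trace inequality]{Einstein nilradicals: existence and non-existence by a trace inequality}
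\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauret and Will proved that the $2$-step nilpotent Lie algebra of a graph is an Einstein nilradical if and only if the graph is positive, and so found many $\NN$-graded Lie algebras which are not Einstein nilradicals. We give a short proof by linear algebra. One application of the Gram--Schmidt process and one completed square show that the Ricci operator of a nilsoliton is triangular, with known diagonal, in any suitably ordered nice basis. Neither geometric invariant theory nor a conjugacy theorem for algebraic groups is needed. The method also gives Nikolayevsky's nice basis criterion, the classification of the $6$-step Einstein nilradicals of dimension $7$, and the link between strata and nilsolitons.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An Einstein solvmanifold is largely determined by its nilradical (see \cite{H,L1,L2}). The nilpotent Lie algebras which occur in this way are called {\it Einstein nilradicals}. They are the ones that carry a {\it nilsoliton}, an inner product whose Ricci operator $R$ lies in $\RR I+\Der(\ngo)$. Heber \cite{H} showed that they are all $\NN$-graded, and Lauret and Will \cite{LW} showed that the converse fails already for $2$-step algebras. They did so by settling the following question.

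\begin{quote}
{\bf Problem 1}. For which graphs $\gca$ is the associated $2$-step nilpotent Lie algebra $\ngo_{\gca}$ an Einstein nilradical?
\end{quote}

There is exactly one way to give each edge $l$ a real weight $c_l$ so that
\begin{equation}\label{weights}
3c_l+\sum_{l'\sim l}c_{l'}=1\qquad\text{for every edge } l,
\end{equation}
where $l'\sim l$ means that $l'\ne l$ shares a vertex with $l$. The answer \cite[Theorem 5.3]{LW} is that

\begin{quote}
$\ngo_{\gca}$ is an Einstein nilradical if and only if $c_l>0$ for every edge $l$.
\end{quote}

Our main purpose is to give an elementary proof of this theorem. If the weights are positive, a nilsoliton can be written down. The difficulty is in the converse, since a hypothetical nilsoliton need not make the vertices and edges orthogonal. One is led to

\begin{quote}
{\bf Problem 2}. How can the Ricci eigenvalues of an unknown nilsoliton be read from a basis which is unrelated to the metric?
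\end{quote}

In \cite{LW} this is done with the Kirwan-type stratification of \cite{K,L2} and results on the real moment map. Nikolayevsky \cite[Theorem 3]{Nk2} extended the theorem to all nilpotent Lie algebras with a nice basis. He uses the Richardson--Slodowy theory of closed orbits and the uniqueness up to conjugation of the pre-Einstein derivation, which rests on the Levi--Mal'cev decomposition of $\Der(\ngo)$ and on Mostow's conjugacy theorem \cite{Mo}. For graphs, that uniqueness statement together with the sign of the Ricci curvature on the derived algebra is enough, and this is the shortest earlier route we know. Later generalizations rely on Jablonski's results on distinguished orbits (see \cite{F,J}), or again on the pre-Einstein derivation (see \cite{Ha}). A self-contained account of the invariant theory involved is given in \cite{BL}.

In Section \ref{tri} we solve Problem 2 for nice bases without any of these tools. The basis provides a diagonal candidate $\beta$ for $R$, and the Gram--Schmidt process turns $\beta$ into a symmetric operator $\wt\beta$. A three-line computation then gives $\tr(R-\wt\beta)^2\le 0$, so that $R=\wt\beta$ (Theorem \ref{key}).

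The inequality used in that computation (Lemma \ref{gs}) is not new. For derivations it is \cite[Lemma 2]{Nk1}, where it is traced to the proof of \cite[Theorem 5.3]{H}, and an estimate of the same kind is central in \cite{L2}. The argument closest to ours is the proof of \cite[Theorem 1]{Nk1} on standardness. It combines the inequality with Cauchy--Schwarz, under the hypothesis that all derivations preserve the filtration defined by the pre-Einstein derivation. For Einstein nilradicals, that hypothesis is verified by means of the conjugacy theorem. Our observation is that for a nilsoliton the inequality needs no such hypothesis, so it can take the place of the conjugacy theorem.

The theorem on graphs follows in Section \ref{graphs}. Its proof quotes only the formula for the Ricci curvature and the description of Einstein nilradicals by nilsolitons. We also shorten and extend the two combinatorial tests for positivity in \cite{LW}. The remaining sections are not needed for graphs. In Section \ref{dim7} we obtain Nikolayevsky's criterion and the classification \cite[Theorem 4.1]{LW}, and in Section \ref{strata} the relation between strata and nilsolitons \cite[Proposition 3.4]{LW}.

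\section{Preliminaries on nilsolitons and nice bases}\label{pre}

Everything in this section is known (see \cite{L1,Nk2,P}). Let $\ngo$ be a real nilpotent Lie algebra with an inner product $\ip$ and an orthonormal basis $\{u_i\}$. The Ricci operator of the corresponding left invariant metric is given by (see \cite[7.38]{B})
\begin{equation}\label{ric}
\la RX,Y\ra=-\tfrac12\sum_i\la[X,u_i],[Y,u_i]\ra+\tfrac14\sum_{i,j}\la[u_i,u_j],X\ra\la[u_i,u_j],Y\ra .
\end{equation}
For $A\in\End(\ngo)$, putting $X=Au_k$, $Y=u_k$ and summing over $k$ gives
\begin{equation}\label{trRA}
\tr RA=\tfrac14\sum_{i,j}\big\la A[u_i,u_j]-[Au_i,u_j]-[u_i,Au_j],\,[u_i,u_j]\big\ra .
\end{equation}
In particular,
\begin{equation}\label{Rperp}
\tr RD=0\qquad\text{for all } D\in\Der(\ngo).
\end{equation}

By definition, $\ngo$ is an {\it Einstein nilradical} if for some $\ip$ it has a standard Einstein extension. This is an Einstein metric solvable Lie algebra $\sg=\ag\oplus\ngo$ (orthogonal sum) with $[\sg,\sg]=\ngo$ and $[\ag,\ag]=0$. By \cite[Theorem 3.7]{L1}, a given $(\ngo,\ip)$ has such an extension if and only if $R=cI+D$ for some $c\in\RR$ and $D\in\Der(\ngo)$. If $\ngo$ is not abelian, then $\tr R<0$ by (\ref{trRA}) and $c\tr R=\tr R^2$ by (\ref{Rperp}), so $c<0$ and we can rescale to $c=-1$. If $\ngo$ is abelian, then $R=0$ and $I$ is a derivation. Hence

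\begin{quote}
$\ngo$ is an Einstein nilradical if and only if $R+I\in\Der(\ngo)$ for some inner product.
\end{quote}

Now let $\{e_1,\dots,e_n\}$ be any basis of $\ngo$, with $[e_i,e_j]=\sum_k\mu_{ij}^ke_k$. Let $\tg$ be the space of operators which are diagonal in this basis, with the inner product $(A,B)=\tr AB$. In terms of the matrix units $E_{ii}$, put
$$
\alpha_{ij}^k=E_{kk}-E_{ii}-E_{jj},\qquad \Delta=\{\alpha_{ij}^k:\mu_{ij}^k\ne0\}\subset\tg .
$$
For $A=\diag(a_1,\dots,a_n)$ we have $(A,\alpha_{ij}^k)=a_k-a_i-a_j$, so $A$ is a derivation if and only if $A\perp\Delta$. We define
$$
\beta=\text{the orthogonal projection of $-I$ onto $\spa\Delta$}.
$$
Then $\beta+I\perp\Delta$, that is, $\beta+I$ is a derivation. As $\tr\alpha=-1$ for $\alpha\in\Delta$, the operator $\beta$ is the only element of $\spa\Delta$ with $(\beta,\alpha)=1$ for all $\alpha\in\Delta$. Thus, if $U$ is the Gram matrix of $\Delta$ and $[1]$ is the vector of ones,
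\begin{equation}\label{U}
Ux=[1]\quad\Longleftrightarrow\quad\sum_{\alpha\in\Delta}x_\alpha\alpha=\beta .
\end{equation}

\begin{definition}\cite{Nk2}
The basis is {\it nice} if for each $i,j$ there is at most one $k$ with $\mu_{ij}^k\ne0$, and for each $i,k$ there is at most one $j$ with $\mu_{ij}^k\neq 0$.
\end{definition}

\begin{lemma}\label{nice}
Let $\{e_i\}$ be a nice basis.
\begin{itemize}
\item[(i)] If $D\in\Der(\ngo)$, then $\tr\alpha D=0$ for all $\alpha\in\Delta$, and hence $\tr\beta D=0$.
\item[(ii)] For an inner product which makes the basis orthogonal,
$$
R=\tfrac12\sum_{i<j,\;k}(\mu_{ij}^k)^2\frac{\|e_k\|^2}{\|e_i\|^2\|e_j\|^2}\,\alpha_{ij}^k .
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\mu_{ij}^k\ne0$, the $e_k$-component of $D[e_i,e_j]=[De_i,e_j]+[e_i,De_j]$ reads $\mu_{ij}^kD_{kk}=\mu_{ij}^k(D_{ii}+D_{jj})$.

(ii) Take $u_i=e_i/\|e_i\|$. When $X,Y$ are two different basis vectors, every term of (\ref{ric}) vanishes, so $R\in\tg$. Its entries are given by (\ref{trRA}) with $A\in\tg$.
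\end{proof}

In the language of \cite{Nk2}, part (i) says that $\beta+I$ is a pre-Einstein derivation.

\section{A triangular form for the Ricci operator}\label{tri}

Fix an ordered basis $e_1,\dots,e_n$ of $\ngo$ and an arbitrary inner product. Let $u_1,\dots,u_n$ be the orthonormal basis produced by the Gram--Schmidt process. For $A=\diag(a_1,\dots,a_n)\in\tg$, define a symmetric operator $\wt A$ by
$$
\wt Au_i=a_iu_i .
$$
The change of basis is triangular, so the matrix of $\wt A$ in the basis $\{e_i\}$ is triangular with diagonal $A$. We call $A$ {\it decreasing} if $a_1\ge\dots\ge a_n$.

\begin{lemma}[cf.\ {\cite[Lemma 2]{Nk1}}]\label{gs}
If $A\in\tg$ is decreasing and $(A,\alpha)\ge0$ for all $\alpha\in\Delta$, then $\tr R\wt A\ge0$. Equality holds only if $\wt A$ is a derivation.
\end{lemma}

\begin{proof}
The subspaces $\ngo_s=\spa\{e_i:a_i\ge s\}$ satisfy $[\ngo_s,\ngo_t]\subset\ngo_{s+t}$ by hypothesis. Since $A$ is decreasing, we also have $\ngo_s=\spa\{u_i:a_i\ge s\}$. Hence $\la[u_i,u_j],u_k\ra=0$ unless $a_k\ge a_i+a_j$, and by (\ref{trRA}),
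$$
\tr R\wt A=\tfrac14\sum_{i,j,k}(a_k-a_i-a_j)\la[u_i,u_j],u_k\ra^2
$$
is a sum of nonnegative terms. If they all vanish, then $\wt A$ is a derivation.
\end{proof}

\begin{theorem}\label{key}
Let $\{e_i\}$ be a nice basis, ordered so that $\beta$ is decreasing. If an inner product satisfies $R+I\in\Der(\ngo)$, then $R=\wt\beta$. In particular, the matrix of $R$ in the basis $\{e_i\}$ is triangular with diagonal $\beta$.
\end{theorem}

\begin{proof}
The operator $R-\beta=(R+I)-(\beta+I)$ is a derivation. So $\tr R(R-\beta)=0$ by (\ref{Rperp}) and $\tr\beta(R-\beta)=0$ by Lemma \ref{nice}, (i). Adding these,
$$
\tr R^2=\tr\beta^2=\tr\wt\beta^{\,2}.
$$
Lemma \ref{gs} for $A=\beta+I$, together with (\ref{Rperp}), gives
$$
\tr R(\wt\beta+I)\ge0=\tr R(R+I),
$$
that is, $\tr R\wt\beta\ge\tr R^2$. Therefore
$$
\tr(R-\wt\beta)^2=2\tr R^2-2\tr R\wt\beta\le0 .
$$
Since $R-\wt\beta$ is symmetric, it is zero.
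\end{proof}

\section{Application to the Lie algebras of graphs}\label{graphs}

Let $\gca$ be a finite simple graph, possibly disconnected or with isolated vertices, and orient its edges in any way. The Lie algebra $\ngo_\gca$ has as a basis the vertices and the edges of $\gca$. Its nonzero brackets are $[v,w]=-[w,v]=l$, for $l$ an edge from $v$ to $w$. This basis is nice, and $\Delta$ has one element $\alpha_l=E_{ll}-E_{vv}-E_{ww}$ for each edge $l=vw$.

The $\alpha_l$ are linearly independent, and $(\alpha_l,\alpha_{l'})$ equals $3$ if $l=l'$, $1$ if $l\sim l'$, and $0$ otherwise. So (\ref{weights}) is the system $Uc=[1]$ and has a unique solution. By (\ref{U}), $\beta=\sum c_l\alpha_l$. In particular, the diagonal entry of $\beta$ at the basis vector $l$ is $c_l$. The graph is called {\it positive} if all the $c_l$ are positive.

\begin{theorem}\cite[Theorem 5.3]{LW}\label{main}
$\ngo_\gca$ is an Einstein nilradical if and only if $\gca$ is positive.
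\end{theorem}

\begin{proof}
If $\gca$ is positive, make the basis orthogonal with $\|v\|^2=1$ for vertices and $\|l\|^2=2c_l$ for edges. By Lemma \ref{nice}, (ii), $R=\sum c_l\alpha_l=\beta$, so $R+I$ is a derivation.

Conversely, suppose that $R+I$ is a derivation for some inner product. Then $R$ preserves $\zg=[\ngo_\gca,\ngo_\gca]$, which is the span of the edges. By Theorem \ref{key}, the matrix of $R|_\zg$ in the suitably ordered basis of edges is triangular with diagonal entries $c_l$. These are therefore its eigenvalues. But $\zg$ is central and spanned by brackets, so (\ref{ric}) gives
$$
\la RZ,Z\ra=\tfrac14\sum_{i,j}\la[u_i,u_j],Z\ra^2>0\qquad\text{for } 0\ne Z\in\zg .
$$
Hence $c_l>0$ for every edge $l$.
\end{proof}

The explicit metric and the use of the sign of $R|_\zg$ are as in \cite{LW}. What Theorem \ref{key} replaces is the stratification.

\begin{example}\cite{LW}
Attach two end edges to each vertex of a single edge $l$. The solution of (\ref{weights}) is $\frac14$ on the four end edges and $0$ on $l$. So this $11$-dimensional $2$-step algebra is not an Einstein nilradical. Adding isolated vertices gives an example in each higher dimension.
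\end{example}

The two tests for positivity in \cite{LW} also have short proofs.

\begin{proposition}\label{np}
Let $vw$ be an edge of $\gca$. Suppose that, among the other vertices, there are $r$ of valency one joined to $v$, $s$ of valency one joined to $w$, and $t$ of valency two joined to both. If $(3r+4t)(3s+4t)\ge(6+2t)^2$, then $\gca$ is not positive.
\end{proposition}

\begin{proof}
Let $\sigma_x$ be the sum of the weights of the edges at a vertex $x$. Then (\ref{weights}) reads $c_{xy}+\sigma_x+\sigma_y=1$. Assume that $\gca$ is positive, so that $\sigma_v,\sigma_w>0$ and $\sigma_v+\sigma_w<1$. For each of the $r$ vertices $x$ we have $2c_{vx}=1-\sigma_v>\sigma_w$. For each of the $t$ vertices $x$ we have $2c_{vx}+c_{wx}=1-\sigma_v$ and $c_{vx}+2c_{wx}=1-\sigma_w$, whence $3c_{vx}=1-2\sigma_v+\sigma_w>2\sigma_w-\sigma_v$. Summing over the edges at $v$ gives $\sigma_v>\frac r2\sigma_w+\frac t3(2\sigma_w-\sigma_v)$. This inequality and its analogue at $w$ are
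$$
(6+2t)\sigma_v>(3r+4t)\sigma_w,\qquad(6+2t)\sigma_w>(3s+4t)\sigma_v .
$$
Their product contradicts the hypothesis.
\end{proof}

This covers the seven cases of \cite[Proposition 5.6]{LW}, in which $(r,s,t)$ is $(2,2,0)$, $(0,0,3)$, $(2,1,1)$, $(4,1,0)$, $(2,0,2)$, $(4,0,1)$ or $(1,1,2)$. The next statement is proved for trees in \cite[Theorem 5.8]{LW}, by an induction on determinants.

\begin{proposition}
If each edge of $\gca$ is adjacent to at most three others, then $\gca$ is positive.
\end{proposition}

\begin{proof}
Let $a$ and $b$ be the least and the greatest weight. Then $b>0$ by (\ref{weights}). Suppose that $a\le0$. The equation at an edge of weight $b$ gives $1\ge3b+3a$, and the one at an edge $l$ of weight $a$ gives $1\le3a+3b$. So equality holds, and $l$ has three neighbours, all of weight $b$. Two of them meet $l$ at the same vertex and are thus adjacent. The equation at either one gives $1\ge4b+2a>3b+3a=1$, a contradiction.
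\end{proof}

\section{Applications to nice bases and to dimension $7$}\label{dim7}

For a general nice basis, a second use of Lemma \ref{gs} replaces the sign of $R|_\zg$. The equivalence of (i) and (iii) below is \cite[Theorem 3]{Nk2}. Condition (ii) is of Hilbert--Mumford type (cf.\ \cite{Ha}), and the minimization in the proof is the usual one for torus actions (cf.\ \cite{F}).

\begin{theorem}\label{crit}
For a nonabelian nilpotent Lie algebra $\ngo$ with a nice basis, the following are equivalent:
\begin{itemize}
\item[(i)] $\ngo$ is an Einstein nilradical.
\item[(ii)] If $A\in\tg$ and the numbers $(A,\alpha)$, $\alpha\in\Delta$, are nonnegative and not all zero, then $(A,\beta)>0$.
\item[(iii)] $Ux=[1]$ has a solution with positive entries.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i), take an inner product with $R+I\in\Der(\ngo)$, and let $A$ be as in (ii). Order the basis so that $\beta$ is decreasing, breaking ties by decreasing entries of $A$. Then $B=A+t(\beta+I)$ is decreasing for large $t$, and $B-A\perp\spa\Delta$. For some $\alpha\in\Delta$ we have $\tr\alpha\wt B=(B,\alpha)=(A,\alpha)\ne0$, so $\wt B$ is not a derivation by Lemma \ref{nice}, (i). Theorem \ref{key} and Lemma \ref{gs} now give (ii):
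$$
(A,\beta)=(B,\beta)=\tr\wt\beta\wt B=\tr R\wt B>0 .
$$

Assume (ii). By niceness and nilpotency, $\mu_{ij}^k\ne0$ forces $k\ne i,j$. So each $\alpha\in\Delta$ is $\alpha_{ij}^k$ for just one triple with $i<j$, and we put $p_\alpha=\frac12(\mu_{ij}^k)^2$. Consider the convex function
$$
f(A)=\sum_{\alpha\in\Delta}p_\alpha\exp(A,\alpha)-(A,\beta),\qquad A\in\spa\Delta .
$$
For $A\neq0$ we have $f(tA)\to\infty$ as $t\to\infty$. This is clear if some $(A,\alpha)$ is positive, and otherwise it follows from (ii) applied to $-A$. The closed convex set $\{f\le f(0)\}$ thus contains $0$ but no ray from $0$, so it is compact. Hence $f$ has a minimum, at some $A=\diag(a_1,\dots,a_n)$. There $\sum p_\alpha\exp(A,\alpha)\,\alpha=\beta$, which gives (iii) by (\ref{U}). If we make the basis orthogonal with $\|e_i\|^2=\exp a_i$, then $R=\beta$ by Lemma \ref{nice}, (ii), which gives (i).

Finally, (iii) implies (ii) by (\ref{U}).
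\end{proof}

We turn to the $6$-step algebras of dimension $7$. As in \cite{LW}, we start from two known facts. An Einstein nilradical is $\NN$-graded \cite[Theorem 4.14]{H}. By \cite[Th\'eor\`eme 2]{GH} and \cite[Theorem 5.17]{Ml}, the $\NN$-graded $6$-step algebras of dimension $7$ are given, up to isomorphism, by $[e_1,e_i]=e_{i+1}$ for $2\le i\le6$ and the following further brackets:\footnote{We keep the names of \cite{LW}, where $\mu_2$ is identified with the algebra $\mathfrak m_{0,1}(7)$ of \cite{Ml} written here. The coordinates displayed for $\mu_2$ in the arXiv version of \cite{LW} contain a misprint, as they fail the Jacobi identity on $e_1,e_2,e_3$.}
$$
\begin{array}{ll}
\mu_1: & \text{none};\\
\mu_2: & [e_2,e_5]=-e_7,\quad [e_3,e_4]=e_7;\\
\mu_3: & [e_2,e_3]=e_7;\\
\mu_4: & [e_2,e_3]=e_6,\quad [e_2,e_4]=e_7;\\
\lambda_t: & [e_2,e_3]=e_5,\quad [e_2,e_4]=e_6,\quad [e_2,e_5]=te_7,\quad [e_3,e_4]=(1-t)e_7.
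\end{array}
$$
Here $t\in\RR$, and all these bases are nice.

\begin{theorem}\cite[Theorem 4.1]{LW}
The $6$-step Einstein nilradicals of dimension $7$ are $\mu_1$, $\mu_3$, $\mu_4$ and $\lambda_t$ for $t\ne0,1$. The algebras $\mu_2$, $\lambda_0$, $\lambda_1$ are not Einstein nilradicals.
\end{theorem}

\begin{proof}
Enumerate $\Delta$ in the order in which the brackets were listed. The following positive vectors $x$, which come from \cite{LW}, satisfy $Ux=\nu[1]$, as the third column shows. So Theorem \ref{crit}, (iii) holds in these cases.
$$
\begin{array}{l|l|l|r}
 & x & \sum x_\alpha\alpha & \nu\\ \hline
\mu_1 & (5,8,9,8,5) & (-35,-5,-3,-1,1,3,5) & 37\\
\mu_3 & (5,5,9,8,2,9) & (-29,-14,-9,-4,1,6,11) & 34\\
\mu_4 & (10,21,18,16,18,21,18) & (-83,-49,-32,-15,2,19,36) & 100\\
\lambda_t,\ t\ne0,1 & (1,2,1,2,2,2,2,1,1) & (-8,-6,-4,-2,0,2,4) & 10
\end{array}
$$

For $\mu_2$, $\lambda_0$ and $\lambda_1$, the set $\Delta$ consists of some of the nine operators $\alpha_{ij}^{i+j}$ with $i<j$, $i+j\le7$. A derivation $\diag(d_1,\dots,d_7)$ has $d_i=d_2+(i-2)d_1$ for $i\ge2$, and any of the further brackets forces $d_2=2d_1$. So $\Delta^\perp=\RR\diag(1,\dots,7)$, and projecting $I$ onto this line gives
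$$
\beta=\tfrac15\diag(1,\dots,7)-I=\tfrac15\diag(-4,-3,-2,-1,0,1,2).
$$
Each $A$ below is orthogonal to $\beta$ and to all but two of the nine operators.
$$
\begin{array}{l|c|c|c}
 & A & (A,\alpha)=1 & (A,\alpha)=-1\\ \hline
\mu_2 & (0,1,1,1,1,2,2) & \alpha_{15}^6 & \alpha_{23}^5\\
\lambda_0 & (0,1,1,1,2,2,2) & \alpha_{14}^5 & \alpha_{25}^7\\
\lambda_1 & (0,0,1,1,1,1,1) & \alpha_{12}^3 & \alpha_{34}^7
\end{array}
$$
In each row the first of these two lies in $\Delta$ and the second does not. So Theorem \ref{crit}, (ii) fails.
\end{proof}

\section{Application to the strata}\label{strata}

Lemma \ref{gs} holds for every basis, and it also yields the relation between strata and nilsolitons, without the stratification theorem. Let $\ngo$ be any nonabelian nilpotent Lie algebra. For each basis, take the point of least norm in the convex hull of $\Delta$. Only finitely many diagonal matrices arise in this way, and we let $\gamma$ be one of greatest norm. Up to the order of its entries, $\gamma$ is by definition the label of the stratum of $\ngo$ in \cite{L2,LW}. For an inner product, put $m=R/|\tr R|$, so that $\tr m=-1$. This is the value of the moment map.

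\begin{proposition}\cite[Propositions 3.2, (ii) and 3.4]{LW}
Every inner product on $\ngo$ satisfies $\tr m^2\ge\tr\gamma^2$, and the following are equivalent:
\begin{itemize}
\item[(a)] The inner product is a nilsoliton.
\item[(b)] $m$ is conjugate to $\gamma$.
\item[(c)] $\tr m^2=\tr\gamma^2$.
\end{itemize}
In that case $m+(\tr\gamma^2)I$ is a derivation.
\end{proposition}

\begin{proof}
Take a basis which yields $\gamma$, ordered so that $\gamma$ is decreasing. By convexity, $(\gamma,\alpha)\ge(\gamma,\gamma)$ for all $\alpha\in\Delta$, so Lemma \ref{gs} applies to $A=\gamma+(\tr\gamma^2)I$. Hence
$$
\tr m^2-\tr\gamma^2=\tr(m-\wt\gamma)^2+2\tr m\wt A\ge0 .
$$
If (c) holds, then $m=\wt\gamma$ and $\wt A=m+(\tr\gamma^2)I$ is a derivation. This gives (a), (b) and the last assertion. Clearly (b) implies (c).

If (a) holds, then $m+\nu I$ is a derivation for some $\nu$, and $\nu=\tr m^2$ by (\ref{Rperp}). In a basis of eigenvectors of $m$ we thus have $(m,\alpha)=(m,m)$ for all $\alpha\in\Delta$. The point $\gamma'$ attached to this basis then satisfies $(m,\gamma')=(m,m)$. By Cauchy--Schwarz and the choice of $\gamma$, we get $\tr m^2\le\tr\gamma'^2\le\tr\gamma^2$, and (c) follows.
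\end{proof}

\end{document}
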